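\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[width=5.65in,height=8.1in,centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{{\lvert #1\rvert}}
\newcommand{\set}[1]{{\left\{#1\right\}}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\be}{{\mathbf e}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title{An eigenbasis for a random walk on a left-regular band}
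\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a basis of eigenvectors, together with its dual basis, for
Brown's random walk on any finite left-regular band with any probability
distribution. The basis is labelled by a simplicial complex which, for a
hyperplane arrangement, is the no-broken-circuit complex. It comes from an
extension of the Heaviside functions of Varchenko and Gel'fand to all
left-regular bands, answering a question of Denham. The labelling extends to
all monoid walks whose eigenvalues are linear in the weights.
\end{abstract}
\maketitle

\section{Introduction}
The faces of a real hyperplane arrangement form a semigroup that acts on the
chambers. Bidigare, Hanlon and Rockmore~\cite{BHR99} used this action to
define a family of Markov chains that includes move-to-front and the inverse
riffle shuffle, and they computed the eigenvalues. Brown and
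Diaconis~\cite{BD98} proved diagonalizability and found the stationary
distribution. Brown~\cite{Br00} then extended these results to every finite
left-regular band, where the multiplicities are given by M\"obius inversion.

For a central arrangement with generic weights, Denham~\cite{De12} obtained
the eigenvectors by averaging the flag cochains of Varchenko and
Gel'fand~\cite{VG87} against stationary distributions of restricted walks.
This gives an eigenbasis labelled by no-broken-circuit (nbc) sets.
Saliola~\cite{Sa12} constructed idempotents that project onto the eigenspaces
for every left-regular band. They provide spanning sets, from which he
extracted bases in the case of arrangements. That case is treated further by
Aguiar and Mahajan~\cite{AM17}, who allow arbitrary weights, and
Pike~\cite{Pi13} studies the eigenfunctions on the dual side. The structure of
the eigenspaces is also understood for two special classes of bands: those
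that come from regular CW complexes, and those with hereditary
algebras~\cite{MSS21,CS25}. Denham's paper ends by observing that a convenient
labelling seems to be lost in Brown's general setting, and by asking whether
the results of \cite{VG87} extend to left-regular bands. We know of no earlier
answer for general bands.

Here we give an answer that needs no hypothesis on the band or on the weights.
The starting point is that an ordering of the hyperplanes is the same thing as
a maximal chain of congruences on the set of chambers. For any left-regular
band acting on any finite set, every such chain turns out to be cut out by
Heaviside functions (Theorem~\ref{th:exist}). The chain determines an nbc
complex, and we obtain a monomial basis, a presentation, a Brieskorn
decomposition and flag cochains, all over $\Z$. The tool for this is the known
combinatorics of lexicographic standard monomials~\cite{CM95,ARS02,FRR06}.

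Our main result, Theorem~\ref{th:main}, gives an explicit basis labelled by the
nbc complex, and an explicit dual basis. For all weights in all fields, it has
determinant $\pm1$ and consists of generalized eigenvectors. It is therefore an
eigenbasis whenever one exists, and in particular for every probability
distribution. For arrangements it specializes to Denham's basis
(Proposition~\ref{prop:om}). Finally, we determine how far the construction
reaches. A labelling of the same kind exists for all monoid walks whose
eigenvalues are linear in the weights (Theorem~\ref{th:linear}), whereas
eigenvectors of Denham's form exist only for left-regular bands
(Proposition~\ref{prop:converse}).

\section{Background and notation}
\subsection{Left-regular bands}
A \emph{left-regular band} is a semigroup $B$ in which $FF=F$ and $FGF=FG$ for
all $F,G$. We assume that $B$ is finite and has an identity $1$; if it has none,
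adjoin one and give it weight zero. By \cite{Br00}, there are a lattice $L$ and
a surjection $F\mapsto\abs F$ from $B$ to $L$ such that
\begin{equation}\label{eq:supp}
\abs{FG}=\abs F\wedge\abs G,\qquad\qquad GF=G\iff\abs F\geq\abs G.
\end{equation}
We order $L$ as in \cite{De12}, which is opposite to the order in \cite{Br00}.
Its elements are called \emph{flats}, and $\abs F$ is the \emph{support} of $F$.
Let $\cC^X=\set{F\colon\abs F=X}$, and fix an element $F_X\in\cC^X$ for each flat
$X$. The elements of $\cC=\cC^{\hat0}$ are the \emph{chambers}. Write $\rk X$
for the greatest length of a chain from $\hat0$ to $X$.

Let $B$ act on the left of a nonempty finite set $\Omega$, with $1$ acting
trivially. The main case is $\Omega=\cC$. For a commutative ring $R$, let
$V=R\Omega$ be the free module on $\Omega$, and identify $V^*$ with the ring of
functions $\Omega\to R$. The band acts on the right of $V^*$ by ring
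homomorphisms, via $(fF)(C)=f(FC)$.

\subsection{The random walk}
Give each $F\in B$ a weight $w_F$ in a field $k$, and put
\[
K=\sum_{F\in B}w_FF,\qquad K^X=\sum_{\abs F\geq X}w_FF,\qquad
\lambda_X=\sum_{\abs F\geq X}w_F .
\]
When $w$ is a probability distribution, $K$ acts on $k\Omega$ as the transition
operator of the walk that moves from $C$ to $FC$ with probability $w_F$. By
\eqref{eq:supp}, $K^X$ acts on $k\cC^X$.

\begin{lemma}\label{lem:pi}
For each flat $X$ there is a vector $\pi^X=\sum_{F\in\cC^X}\pi^X_FF$ whose
coefficients sum to $1$ and which is killed by a power of $K^X-\lambda_X$. If the
weights are nonnegative reals, one may take $\pi^X$ to be a probability
distribution with $K^X\pi^X=\lambda_X\pi^X$.
\end{lemma}
\begin{proof}
For large $r$, the space $k\cC^X$ is the direct sum of the kernel and the image
of $(K^X-\lambda_X)^r$. Vectors in the image have coefficient sum zero, so the
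component of $F_X$ in the kernel is as required.

Suppose the weights are nonnegative. If $\lambda_X=0$, then $K^X=0$ and we take
$\pi^X=F_X$. Otherwise we follow \cite{BD98,Br00}. Draw $G_1,G_2,\ldots$
independently from $\set{F\colon\abs F\geq X}$ with probabilities
$w_F/\lambda_X$. Since repeated factors may be deleted, the sequence
$G_1\cdots G_tF_X$ is eventually constant. The law of its limit is unchanged
by one more independent factor on the left, and we take this law for $\pi^X$.
\end{proof}

In the last case, $\pi^X$ is obtained by sampling the elements of positive
weight and support $\geq X$ without replacement, multiplying them in order, and
appending $F_X$. From now on, the $\pi^X$ are any vectors as in the first
sentence of the lemma.

\subsection{Functions on the leaves of a tree}\label{ss:tree}
The results of this subsection do not involve $B$. They are a form of the
description of lexicographic standard monomials of a finite point set in
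\cite{CM95,ARS02,FRR06}. We include proofs because we need the explicit
cochains, and we need them over $\Z$.

Let $h_1,\ldots,h_n\in V^*$ separate the points of $\Omega$, and assume that the
difference of two distinct values of any one $h_i$ is a unit of $R$. The
nonempty fibres of $(h_1,\ldots,h_i)$ are the nodes of depth $i$ of a rooted
tree, whose root is $\Omega$ and whose leaves are the points of $\Omega$. Let
$A_i$ be the ring of functions that are constant on each node of depth $i$. By
Lagrange interpolation, $A_i$ is generated over $R$ by $h_1,\ldots,h_i$.

A subtree $\tau$ containing the root has \emph{type} $a\in\N^n$ if, for
$1\leq i\leq n$, each of its nodes of depth $i-1$ has exactly $a_i+1$ children
in $\tau$. Let $\cN$ be the set of types that occur. Pruning shows that $\cN$
is closed under decreasing coordinates. It is computed by a simple recursion:
$a$ occurs if and only if $(a_2,\ldots,a_n)$ occurs below at least $a_1+1$
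children of the root. For a subtree of type $a$, set
\begin{equation}\label{eq:btau}
b(\tau)=\sum_{C}\ \prod_{i=1}^n\prod_{Q}\big(h_i(C)-h_i(Q)\big)^{-1}\,C\ \in V,
\end{equation}
where $C$ runs over the leaves of $\tau$, and $Q$ runs over the siblings in
$\tau$ of the node of depth $i$ that contains $C$.

Put $h^a=\prod_ih_i^{a_i}$. Write $c\prec a$ if $c_i<a_i$ at the last index where
$c$ and $a$ differ. This well-orders $\N^n$. For scalars $\gamma_i$ and
polynomials $g_{ij}$ in $h_1,\ldots,h_{i-1}$, formal expansion gives
\begin{equation}\label{eq:lead}
\prod_{i=1}^n\prod_{j=1}^{a_i}(\gamma_ih_i+g_{ij})
=\Big(\prod_i\gamma_i^{a_i}\Big)h^a+(\text{a combination of $h^c$ with $c\prec a$}).
\end{equation}
Indeed, if $i$ is the last index at which a term uses some $g_{ij}$, then in that
term the exponent of $h_i$ is less than $a_i$, and the later exponents agree
with those of $a$.

\begin{proposition}\label{prop:tree}
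With the notation above:
\begin{enumerate}
\item If $\tau$ has type $a$, then $h^a(b(\tau))=1$, and $h^c(b(\tau))=0$ for
all $c\prec a$.
\item If $a\notin\cN$, there are $g_{ij}\in A_{i-1}$ with
$\prod_i\prod_{j=1}^{a_i}(h_i-g_{ij})=0$.
\item The monomials $h^a$ with $a\in\cN$ form a basis of $V^*$. Every monomial
$h^a$ is a combination of basis monomials $h^c$ with $c\preceq a$. The relations
in \textup{(2)} generate all polynomial relations among the $h_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Use induction on $n$, the case $n=0$ being trivial. Let
$\tau_0,\ldots,\tau_{a_1}$ be the branches of $\tau$ at the root, and let $z_j$
be the value of $h_1$ on $\tau_j$. For $c\preceq a$,
\[
h^c(b(\tau))=\sum_{j=0}^{a_1}\frac{z_j^{c_1}}{\prod_{l\neq j}(z_j-z_l)}\,
(h_2^{c_2}\cdots h_n^{c_n})(b(\tau_j)).
\]
By induction, the last factor is $0$ unless $c_i=a_i$ for all $i\geq2$, and then
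it is $1$. In that case $c_1\leq a_1$, and by Lagrange interpolation the sum is
the coefficient of $z^{a_1}$ in $z^{c_1}$.

(2) Call a node of depth $i$ \emph{good} if it is the root of a subtree of type
$(a_{i+1},\ldots,a_n)$, and \emph{bad} otherwise. The leaves are good and the
root is bad. A bad node of depth $i-1$ has at most $a_i$ good children. So we can
choose $g_{i1},\ldots,g_{ia_i}\in A_{i-1}$ whose values on each such node include
the values of $h_i$ on its good children. The path from the root to any leaf
$C$ has a step from a bad node to a good one, and so some factor vanishes at $C$.

(3) By \eqref{eq:lead} and induction along $\prec$, the relations in (2) reduce
each $h^a$ to a combination of $h^c$ with $c\in\cN$ and $c\preceq a$. By (1),
the monomials indexed by $\cN$ pair unitriangularly with vectors $b(\tau)$, so
they are independent. All three assertions follow.
\end{proof}

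When the $h_i$ take only the values $0$ and $1$, we may work over $\Z$ and
identify types with subsets $S\subseteq[n]$. Then $\cN$ is a simplicial
complex, and we write $h_S=\prod_{i\in S}h_i$. A subtree of type $S$ has
$2^{\#S}$ leaves, and \eqref{eq:btau} becomes
\[
b(\tau)=\sum_C(-1)^{\#\set{i\in S\colon h_i(C)=0}}\,C .
\]

\section{Heaviside functions for a left-regular band}
\subsection{Heaviside systems}
In this section $R=\Z$. A face of an arrangement either preserves the sign of a
chamber at a given hyperplane or overwrites it with a constant. To include all
bands, we allow the new sign to depend on earlier signs. This is in the spirit
of the wreath product decompositions of semigroup theory~\cite{Sti73}.

\begin{definition}\label{def:heav}
A \emph{Heaviside system} on $\Omega$ is a sequence of functions
$h_1,\ldots,h_n\colon\Omega\to\set{0,1}$ that separate points, together with
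flats $H_1,\ldots,H_n$, such that for all $F\in B$,
\[
h_iF=h_i\quad\text{if }\abs F\geq H_i,\qquad\qquad
h_iF\in A_{i-1}\quad\text{otherwise.}
\]
Its \emph{nbc complex} is the complex $\cN$ of \S\ref{ss:tree}. The flat of
$S\in\cN$ is $X(S)=\bigvee_{i\in S}H_i$.
\end{definition}

The following running example does not come from an arrangement.

\begin{example}\label{ex:star}
For $m\geq3$, let
$\Omega=\set{\mathbf0,\be_1,\ldots,\be_m,\mathbf1}\subseteq\set{0,1}^m$ consist of
the zero vector, the unit vectors and the all-ones vector. Let $B$ consist of the
identity, the projections $F_i(x)=x_i\be_i$, and the constant maps. This is a
left-regular band whose chambers are the constant maps, so $\Omega\cong\cC$. The
coordinates $h_i(x)=x_i$, with $H_i=\abs{F_i}$, form a Heaviside system. The nbc
sets are $\emptyset$, the $m$ singletons, and $\set{1,2}$. The last is the type
of the subtree with leaves $\mathbf0,\be_1,\be_2,\mathbf1$.
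\end{example}

A \emph{congruence} on $\Omega$ is an equivalence relation $\theta$ such that
$C\mathrel\theta D$ implies $FC\mathrel\theta FD$ for all $F$. A maximal chain of
congruences $\theta_0\supsetneq\cdots\supsetneq\theta_n$ begins with the relation
having one class and ends with equality.

For the chambers of an arrangement, these chains are just the orderings of the
hyperplanes. To see this, suppose that $H$ separates two congruent chambers $C$
and $D$. For each face $F$ with support $H$, the two chambers $FC$ and $FD$ that
meet along $F$ are then congruent. Following minimal galleries, we find that
chambers separated only by such hyperplanes are congruent. So the classes of a
congruence are the chambers of a subarrangement.

\begin{theorem}\label{th:exist}
Let a left-regular band act on $\Omega$, and let
$\theta_0\supsetneq\cdots\supsetneq\theta_n$ be any maximal chain of
congruences. There is a Heaviside system such that, for each $i$, the classes
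of $\theta_i$ are the fibres of $(h_1,\ldots,h_i)$.
\end{theorem}
\begin{proof}
We construct $h_i$ on $\Omega/\theta_i$ and pull it back. So we may assume that
$\theta_i$ is equality, and that it is the only congruence properly contained
in $\theta=\theta_{i-1}$.

Say that $F$ \emph{collapses} $\theta$ if it is constant on each class. The
identity does not. Among the elements that do not, choose $G$ with minimal
support, and put $H_i=\abs G$. Applying $G$ to a congruent pair that it keeps
distinct, we get $C_0\mathrel\theta C_1$ with $C_0\neq C_1$, both fixed by $G$.
For $F\in B$,
\begin{equation}\label{eq:pair}
\begin{cases}
GFC_0=C_0\text{ and }GFC_1=C_1&\text{if }\abs F\geq H_i;\\
FC_0=FC_1&\text{otherwise.}
\end{cases}
\end{equation}
The first case holds because $GF=G$. In the second, $\abs{FG}<H_i$, so $FG$
collapses $\theta$.

The equivalence relation generated by the pairs $(FC_0,FC_1)$ is a congruence
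contained in $\theta$ and different from equality, so it is $\theta$. By
\eqref{eq:pair}, $G$ therefore maps every class with more than one element into
$\set{C_0,C_1}$. The relation ``$C\mathrel\theta D$ and $GC=GD$'' is also a
congruence, since $GF=GFG$. It does not relate $C_0$ to $C_1$, so it is equality.
Thus $G$ is injective on each class.

Let $h_i(C)=1$ if $GC=C_1$, and $h_i(C)=0$ otherwise. We have just seen that
$h_i$ separates the points of each class of $\theta$. If $\abs F\geq H_i$, then
$GF=G$ and so $h_iF=h_i$. Otherwise $\abs{FF'}\not\geq H_i$ for every $F'$, so $F$
identifies the two members of each generating pair $(F'C_0,F'C_1)$. Hence $F$
collapses $\theta$, and $h_iF$ is constant on its classes.
\end{proof}

The tree, and hence $\cN$, depends only on the chain. One can also write down a
Heaviside system without finding a maximal chain. List the flats along a linear
extension of $L$, and for each $X$ in turn take the indicator functions of the
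fibres of $C\mapsto F_XC$, all with flat $X$. These separate points because
$F_{\hat1}=1$. If $\abs F\geq X$, then $F_XF=F_X$. Otherwise
$Y=X\wedge\abs F<X$, and $F_XFC=F_XFF_YC$ is determined by earlier functions.

\subsection{The filtration by flats}
Fix any Heaviside system. Let $U_X=\set{f\in V^*\colon fF_X=f}$. By
\eqref{eq:supp}, this subring does not depend on the choice of $F_X$, and
$fF\in U_{\abs F}$ for all $f$ and $F$. Define
\[
P_p=\sum_{\rk X\leq p}U_X,\qquad
W^p=\set{v\in V\colon f(v)=0\text{ for all }f\in P_{p-1}}.
\]
For an arrangement, $U_X$ is the ring of functions on the chambers of the
subarrangement of hyperplanes containing $X$, and $P_p$ and $W^p$ are the two
filtrations of \cite{VG87}.

Proposition~\ref{prop:tree} gives a presentation of $V^*$ and the $\Z$-basis
$\set{h_S\colon S\in\cN}$. Let $\set{\beta_S}$ be the dual basis of $V$. If we
choose a subtree $\tau_S$ of each type and invert the unitriangular matrix from
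Proposition~\ref{prop:tree}(1), we get
\begin{equation}\label{eq:beta}
\beta_S=\sum_{S=S_0\prec\cdots\prec S_r}(-1)^r
\prod_{j=1}^rh_{S_j}\big(b(\tau_{S_{j-1}})\big)\cdot b(\tau_{S_r}),
\end{equation}
where the sum is over chains in $\cN$ of all lengths $r\geq0$.

\begin{theorem}\label{th:vg}
Let $S\in\cN$, $F\in B$ and $X\in L$.
\begin{enumerate}
\item If $\abs F\geq X(S)$, then $h_SF=h_S$. Otherwise $h_SF$ is an integer
combination of the $h_T$ with $T\in\cN$ and $T\prec S$.
\item The $h_T$ with $T\in\cN$ and $X(T)\leq X$ form a basis of $U_X$.
Consequently
\[
P_p/P_{p-1}\cong\bigoplus_{\rk X=p}\Big(U_X\Big/\sum_{Y<X}U_Y\Big),
\]
and the summand indexed by $X$ is free on the $h_T$ with $X(T)=X$.
\item If $\abs F\not\geq X(S)$, then $F\beta_S=0$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $h_SF=\prod_{i\in S}h_iF$. If $\abs F\geq X(S)$, each factor is $h_i$.
Otherwise some factor lies in $A_{i-1}$, and (1) follows from \eqref{eq:lead}
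and Proposition~\ref{prop:tree}(3).

By (1), the monomials listed in (2) lie in $U_X$. If they did not span it, then
$U_X$ would contain a nonzero combination $f$ of the other basis monomials. By
(1), the $\prec$-largest monomial of $f$ does not occur in $fF_X$, which
contradicts $fF_X=f$. The rest of (2) is read off from these bases.

For (3), any $f\in V^*$ satisfies $f(F\beta_S)=(fF)(\beta_S)$. This is the
coefficient of $h_S$ in $fF\in U_{\abs F}$, which is zero by (2).
\end{proof}

\subsection{Flag cochains}
We isolate the two properties of flag cochains that the eigenvectors require.

\begin{definition}\label{def:adapted}
A vector $u\in\Z\Omega$ is \emph{adapted} to $S\in\cN$ if
\begin{enumerate}
\item $h_S(u)=1$, and $h_T(u)=0$ for all $T\in\cN$ with $T\prec S$;
\item $Gu=0$ whenever $\abs G<X(S)$.
\end{enumerate}
We call the vectors $Fu$ with $\abs F=X(S)$ \emph{flag cochains} of type $S$.
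\end{definition}

By Theorem~\ref{th:vg}(3), $\beta_S$ is adapted to $S$. An adapted vector can
also be built from a single subtree, with no inversion. Given $X$, list the flats
strictly below $X$ as $Y_1,\ldots,Y_r$, so that $Y_i>Y_j$ implies $i<j$, and set
\begin{equation}\label{eq:theta}
\Theta_X=(1-F_{Y_1})(1-F_{Y_2})\cdots(1-F_{Y_r})\in\Z B .
\end{equation}
Products of this kind are used to construct idempotents in \cite{BBBS11,NRS19}.

\begin{proposition}\label{prop:theta}
If $\tau$ is any subtree of type $S$, then $\Theta_{X(S)}b(\tau)$ is adapted
to $S$.
\end{proposition}
\begin{proof}
Put $X=X(S)$, and let $I$ be the span of the basis monomials $h_T$ with
$T\prec S$. By Theorem~\ref{th:vg}(1), $I$ is stable under $B$, and
$h_SF_Y\in I$ for $Y<X$. Hence $I\Theta_X\subseteq I$ and $h_S\Theta_X\in h_S+I$.
The first condition now follows from Proposition~\ref{prop:tree}(1).

Let $\abs G<X$. We claim that $G(1-F_{Y_1})\cdots(1-F_{Y_j})$ is a combination of
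elements with supports in $\set{Y_{j+1},\ldots,Y_r}$. This is clear for $j=0$.
Right multiplication by $1-F_{Y_{j+1}}$ kills every element of support $Y_{j+1}$,
by \eqref{eq:supp}. The other terms have supports in
$\set{Y_{j+2},\ldots,Y_r}$, and they stay there because this is a lower set of
$L$. This proves the claim, and $j=r$ gives $G\Theta_X=0$.
\end{proof}

\begin{lemma}\label{lem:flag}
Let $u$ be adapted to $S$, and let $\abs F=X(S)$. Then $h_S(Fu)=1$, and
$h_T(Fu)=0$ for $T\in\cN$ with $T\prec S$. Moreover, $GFu=0$ whenever
$\abs G\not\geq X(S)$.
\end{lemma}
\begin{proof}
The first assertion follows from Theorem~\ref{th:vg}(1). For the second, note
that $\abs{GF}<X(S)$.
\end{proof}

\begin{corollary}\label{cor:W}
Choose one flag cochain of each type $S\in\cN$. Those with $\rk X(S)\geq p$ form
a $\Z$-basis of $W^p$.
\end{corollary}
\begin{proof}
By Theorem~\ref{th:vg}(2), the $\beta_T$ with $\rk X(T)\geq p$ form a basis of
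$W^p$. The coefficient of $\beta_T$ in a flag cochain $Fu$ of type $S$ is
$h_T(Fu)=h_T(F_{X(T)}Fu)$. By Lemma~\ref{lem:flag}, it vanishes unless
$X(T)\geq X(S)$ and $T\succeq S$, and it is $1$ for $T=S$.
\end{proof}

\begin{example}[Example~\ref{ex:star}, continued]\label{ex:star2}
Write $[x]$ for the basis vector of $V$ given by $x\in\Omega$. For
$S=\set{1,2}$ we have $X(S)=\hat1$ and
$b(\tau)=[\mathbf1]-[\be_1]-[\be_2]+[\mathbf0]$. This vector is killed by $F_1$,
$F_2$ and the constant maps, while $F_ib(\tau)=[\be_i]-[\mathbf0]$ for $i\geq3$.
Since $F_iF_j$ is constant for $i\neq j$,
\begin{equation}\label{eq:star}
\Theta_{\hat1}b(\tau)=[\mathbf1]-\sum_{i=1}^m[\be_i]+(m-1)[\mathbf0].
\end{equation}
\end{example}

\section{Eigenvectors for the random walk}
\subsection{The main result}
Following Denham's method, we now average the flag cochains of type $S$ against
$\pi^{X(S)}$. For the dual basis we use Saliola's idempotents~\cite{Sa12}.

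\begin{theorem}\label{th:main}
Let a finite left-regular band act on a finite set $\Omega$, with arbitrary
weights in a field $k$. Let $\cN$ be the nbc complex of any Heaviside system on
$\Omega$. For each $S\in\cN$ choose a vector $u_S$ adapted to $S$, and put
\[
v_S=\pi^{X(S)}u_S .
\]
\begin{enumerate}
\item The $v_S$ form a basis of $k\Omega$, of determinant $\pm1$ with respect to
$\Omega$. Each $v_S$ is a generalized eigenvector of $K$ with eigenvalue
$\lambda_{X(S)}$.
\item We have $Kv_S=\lambda_{X(S)}v_S$ for all $S$ whenever $K$ is diagonalizable.
This is the case if the weights are nonnegative reals, or if
$\lambda_X\neq\lambda_Y$ for all $X<Y$. In general, the size of a Jordan block
with eigenvalue $\lambda$ is at most the largest cardinality of a chain in
$\set{X(S)\colon S\in\cN,\ \lambda_{X(S)}=\lambda}$.
\item If $u_S=\beta_S$ for all $S$, then the basis dual to $\set{v_S}$ is given by
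\begin{equation}\label{eq:f}
f_S(C)=\sum_{r\geq0}\ \sum_{X(S)>X_1>\cdots>X_r}(-1)^r\,
h_S\big(\pi^{X_1}\cdots\pi^{X_r}C\big).
\end{equation}
\end{enumerate}
\end{theorem}

Concretely, choose a maximal chain of congruences, and in its tree choose one
subtree $\tau$ of each type $S$. With $X=X(S)$ and $Y_1,\ldots,Y_r$ as in
\eqref{eq:theta}, the vectors
\[
\sum_{F\colon\abs F=X}\pi^X_F\;F\,(1-F_{Y_1})\cdots(1-F_{Y_r})\,b(\tau)
\]
form an eigenbasis for every probability distribution on $B$. The weights enter
only through the stationary probabilities $\pi^X_F$, and the basis does not
degenerate when weights vanish or eigenvalues coincide. We also obtain a
combinatorial interpretation of Brown's multiplicities.

\begin{corollary}\label{cor:walk}
For every probability distribution on $B$, the probability that the walk goes
from $C$ to $D$ in $t$ steps is
\[
\sum_{S\in\cN}\lambda_{X(S)}^t\,f_S(C)\,v_S(D),
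\]
where $v_S(D)$ is the coefficient of $D$ in $\pi^{X(S)}\beta_S$. The multiplicity
contributed by a flat $X$ is
\[
\#\set{S\in\cN\colon X(S)=X}=\sum_{Y\leq X}\mu(Y,X)\,\#(F_Y\Omega),
\]
where $\mu$ is the M\"obius function of $L$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th:main} and Corollary~\ref{cor:walk}]
The coefficients of each $\pi^X$ sum to $1$. So by Lemma~\ref{lem:flag} the
matrix $(h_T(v_S))$ is unitriangular. The matrix $(h_T(C))$ is invertible over
$\Z$, and hence the $v_S$ form a basis of determinant $\pm1$.

Let $X=X(S)$ and $\nu\in k\cC^X$. Lemma~\ref{lem:flag} gives
\begin{equation}\label{eq:local}
G\nu u_S=0\quad\text{if }\abs G\not\geq X,\qquad\text{and so}\qquad
K(\nu u_S)=(K^X\nu)u_S .
\end{equation}
Therefore $(K-\lambda_X)^rv_S=\big((K^X-\lambda_X)^r\pi^X\big)u_S$, which
vanishes for large $r$. This proves (1), and with it the first sentence of (2).
For nonnegative weights, the stationary distributions of Lemma~\ref{lem:pi} allow
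$r=1$, so $K$ is diagonalizable.

Let $V_X$ be the span of the $v_S$ with $X(S)=X$. Define elements of $kB$
recursively by
\[
E_X=\pi^X\Big(1-\sum_{Y<X}E_Y\Big)
=\sum_{r\geq0}\ \sum_{X>X_1>\cdots>X_r}(-1)^r\pi^X\pi^{X_1}\cdots\pi^{X_r}.
\]
We show by induction on $X$ that $E_X$ acts as the projection of
$\bigoplus_ZV_Z$ onto $V_X$. Let $v\in V_Z$. If $Z<X$, then
$\sum_{Y<X}E_Yv=v$, so $E_Xv=0$. Otherwise $E_Xv=\pi^Xv$. This is zero for
$Z\not\leq X$, by \eqref{eq:local}. It equals $v$ for $Z=X$, because
$\pi^X\pi^X=\pi^X$ by \eqref{eq:supp}.

Again let $X=X(S)$. Then $(K-\lambda_X)v_S=\nu u_S$, where
$\nu=(K^X-\lambda_X)\pi^X$ has coefficient sum zero. The element $E_Y$ is a
combination of elements $G$ with $\abs G\leq Y$. Unless $Y>X$, each such $G$
either has $\abs G\not\geq X$, or has $\abs G=X$ and hence $G\nu=0$. In both cases
$G\nu u_S=0$. Since $\nu u_S$ also lies in the generalized eigenspace for
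$\lambda_X$, we conclude that
\[
(K-\lambda_X)V_X\subseteq\bigoplus_{Y>X,\ \lambda_Y=\lambda_X}V_Y .
\]
Iterating this inclusion proves the rest of (2).

For (3), we have $h_T\pi^{X(T)}=h_T$ by Theorem~\ref{th:vg}(1), so
$f_T=h_TE_{X(T)}$. Thus $f_T(v_S)=0$ if $X(T)\neq X(S)$. If $X(T)=X(S)$, then
\[
f_T(v_S)=h_T(\pi^{X(T)}\beta_S)=h_T(\beta_S)=\delta_{S,T}.
\]

The first formula of the corollary follows by applying $K^t$ to
$C=\sum_Sf_S(C)v_S$. Restriction identifies $U_X$ with the functions on
$F_X\Omega$, so Theorem~\ref{th:vg}(2) gives
$\#(F_X\Omega)=\#\set{S\in\cN\colon X(S)\leq X}$. M\"obius inversion gives the
second formula.
\end{proof}

\begin{example}[Example~\ref{ex:star2}, continued]
Take positive weights. The eigenbasis consists of the stationary distribution,
the vectors $[\be_i]-[\mathbf0]$ with eigenvalues $w_1+w_{F_i}$, and the vector
\eqref{eq:star}, whose eigenvalue is the weight $w_1$ of the identity. This last
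eigenvalue is simple. Since $m\geq3$, it has no eigenvector with all coordinates
in $\set{0,\pm1}$. So for general bands, flag cochains cannot be signed sums of
distinct chambers as they are in \cite{VG87}, and a correction such as
$\Theta_X$ is necessary.
\end{example}

\subsection{Oriented matroids and matroids}
Let $B$ be the band of covectors of a loopless oriented matroid on $[n]$, for
instance the faces of a central arrangement, and let $\Omega=\cC$. We identify
$\abs F$ with the zero set of $F$, which is a flat of the underlying matroid.
Let $h_i(C)=1$ if $C_i=+$ and $h_i(C)=0$ otherwise, and let $H_i=\cl\set i$. This
is a Heaviside system, with $X(S)=\cl S$.

A \emph{broken circuit} is a circuit with its least element removed. A nonempty
set that contains no broken circuit is independent and contains the least
element of its closure. By the theorems of Whitney, Zaslavsky and Las Vergnas,
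the number of sets containing no broken circuit is $\#\cC$; see
\cite[\S7.4]{Bj92} and \cite[\S4.6]{OM99}. Write $\overline G$ for the negative
of a covector $G$.

\begin{proposition}\label{prop:om}
For an oriented matroid, the following hold.
\begin{enumerate}
\item $\cN$ consists of the sets that contain no broken circuit.
\item Let $S=\set{s_1<\cdots<s_p}\in\cN$ and $X_j=\cl\set{s_{j+1},\ldots,s_p}$.
For $1\leq j\leq p$, let $G_j$ be any covector with zero set $X_j$ that is
positive at $s_j$. If $\abs F=X(S)$, then
\begin{equation}\label{eq:omflag}
F\beta_S=F(G_1-\overline{G_1})\cdots(G_p-\overline{G_p}).
\end{equation}
\item For $T\subseteq S\in\cN$, let $\rho(T,S)$ be the sum of $\pi^{X(T)}_F$ over
the $F\in\cC^{X(T)}$ that are positive on $S\setminus T$. Then
\[
f_S=\sum_{r\geq0}\ \sum_{T_0\subsetneq\cdots\subsetneq T_r=S}
(-1)^r\rho(T_0,T_1)\cdots\rho(T_{r-1},T_r)\,h_{T_0}.
\]
\end{enumerate}
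\end{proposition}
\begin{proof}
Suppose that $S$ contains no broken circuit, and let $b$ be the right side of
\eqref{eq:omflag}. It is the alternating sum of chambers $C_\epsilon$, where
$\epsilon\in\set{+,-}^p$ records the choices of $G_j$ or $\overline{G_j}$. Outside
$X_0$, the signs of $C_\epsilon$ are those of $F$. On the $j$th \emph{layer}
$X_{j-1}\setminus X_j$ they depend only on $\epsilon_j$. The element $s_j$ lies in
the $j$th layer and is the least element of $X_{j-1}$. So the signs before $s_j$
depend only on $\epsilon_1,\ldots,\epsilon_{j-1}$, and the sign at $s_j$ is
$\epsilon_j$. Thus $b=b(\tau)$ for a subtree of type $S$, and $S\in\cN$. Since
$\#\cN=\#\cC$, this proves (1).

Let $T\in\cN$ with $T\subseteq X_0$ and $h_T(b)\neq0$. Then $T$ meets every layer,
for otherwise the terms cancel in pairs. As $T$ is independent, it is
$\set{t_1,\ldots,t_p}$ with $t_j$ in the $j$th layer. The set
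$\set{t_j,\ldots,t_p}\in\cN$ spans $X_{j-1}$, so it contains $s_j$, and hence
$t_j=s_j$. Thus $T=S$, and we know that $h_S(b)=1$. By Theorem~\ref{th:vg}(2),
$U_{X_0}$ annihilates $b-\beta_S$. Therefore $F\beta_S=Fb=b$, which is (2).

For (3), let $S,T\in\cN$ and $\abs F=X(T)$. The function $h_SF$ equals
$h_{S\cap X(T)}$ if $F$ is positive on $S\setminus X(T)$, and is zero otherwise.
Since $S$ is independent, $S\cap X(T)=T$ exactly when $T\subseteq S$. So
$h_S(\pi^{X(T)}\beta_T)$ is $\rho(T,S)$ for $T\subseteq S$, and is zero otherwise.
By Theorem~\ref{th:main}(3), $h_S=\sum_{T\subseteq S}\rho(T,S)f_T$. As
$\rho(S,S)=1$, inverting this system gives the formula.
\end{proof}

For an arrangement, \eqref{eq:omflag} is a flag cochain of \cite{VG87} up to sign,
and the duality used in its proof is the familiar one between nbc sets and flags
(compare \cite{Bj92}). With generic weights, $\pi^{X(S)}\beta_S$ is thus a scalar
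multiple of the eigenvector that \cite{De12} attaches to the flag
$X_p<\cdots<X_0$. For a singleton, (3) reads $f_{\set i}=h_i-h_i(\pi^{\hat0})$;
these eigenfunctions appear in \cite{Pi13}.

\begin{example}\label{ex:matroid}
Consider Brown's band of ordered independent sets of a matroid on $[m]$
\cite{Br00}. The product concatenates two sequences and deletes each entry that
depends on earlier ones. The chambers are the ordered bases, and $L$ is the
lattice of flats under reverse inclusion. For a flat $Z$ and $x\notin Z$, let
$h_{Z,x}(C)=1$ if the first entry of $C$ outside $Z$ is $x$, and $0$ otherwise.
Then $h_{Z,x}F$ equals $h_{Z,x}$ if $F\subseteq Z$, and is constant otherwise.
Order the pairs $(Z,x)$ by the matroid rank of $Z$, and for fixed $Z$ by
increasing $x$. This gives a Heaviside system.

The functions of rank less than $r$ record exactly the first $r$ entries of $C$.
So a node can split at $(Z,x)$ only if its members share an initial segment that
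spans $Z$. Its two children then consist of the bases with that segment whose
next entry is $x$, and those whose next entry is larger than $x$. The first child
does not split again at the same rank. It follows that the nbc sets are the sets
$\set{(Z_1,x_1),\ldots,(Z_p,x_p)}$ with
\[
Z_1\subsetneq\cdots\subsetneq Z_{p+1}=[m],\qquad
x_j\in Z_{j+1}\setminus Z_j,\qquad x_j\neq\max(Z_{j+1}\setminus Z_j).
\]
Such a set labels an eigenvector for $\lambda_{Z_1}$. The resulting count has the
form known for bands with hereditary algebras \cite[Theorem~D]{CS25}.
\end{example}

\subsection{Other monoids}
Now let $M$ be any finite monoid acting on $\Omega$, and let
$K=\sum_{F\in M}w_FF$ with indeterminate weights. Say that the action has
\emph{linear spectrum} if $\det(t-K)$ is a product of factors $t-\lambda$, where
each $\lambda$ is a complex linear form in the weights. Call $\lambda$ a
\emph{partial sum} if its coefficients lie in $\set{0,1}$. Steinberg
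\cite{St06,St08} computed the eigenvalues for triangularizable monoids, with
multiplicities given by characters and M\"obius inversion. For
$\mathcal R$-trivial monoids the eigenvalues are partial sums, and many examples
are studied in \cite{ASST15}. The next theorem labels the spectrum in all of
these cases. We use the convention $0^0=1$.

\begin{theorem}\label{th:linear}
Fix any maximal chain of congruences $\theta_0\supsetneq\cdots\supsetneq\theta_n$
on $\Omega$, and let $\cN\subseteq\N^n$ be the set of types of its tree of classes.
\begin{enumerate}
\item The action has linear spectrum if and only if there are functions
$h_i\colon\Omega\to\CC$ and $\chi_i\colon M\to\CC$ such that the classes of
$\theta_i$ are the fibres of $(h_1,\ldots,h_i)$, and
\begin{equation}\label{eq:weak}
h_iF-\chi_i(F)h_i\in A_{i-1}\qquad\text{for all $i$ and $F$.}
\end{equation}
\item In that case the eigenvalues, counted with multiplicity, are
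\[
\lambda_a=\sum_{F\in M}w_F\prod_{i=1}^n\chi_i(F)^{a_i},\qquad a\in\cN .
\]
For any complex values of the weights and any subtrees $\tau_a$ of type $a$, the
vectors
\[
v_a=\prod_{\substack{c\in\cN,\ c\succ a\\ \lambda_c\neq\lambda_a}}
\frac{K-\lambda_c}{\lambda_a-\lambda_c}\ b(\tau_a)
\]
form a basis of generalized eigenvectors, with eigenvalues $\lambda_a$.
\item All eigenvalues are partial sums if and only if the $h_i$ and $\chi_i$ can
be chosen with values in $\set{0,1}$. In that case $\cN$ is a simplicial complex.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume that the spectrum is linear, and consider a composition factor of $V^*$ of
dimension $d$. By Burnside's theorem, $K$ ranges over all $d\times d$ matrices on
this factor as the weights vary. Its determinant there is a product of linear
forms. Since the generic determinant is irreducible, $d=1$. So the eigenvalues
are the forms $\sum_F\chi(F)w_F$, where $\chi$ runs over the multiplicative
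characters of the composition factors.

The functions constant on the classes of $\theta_i$ form a submodule $A_i$. The
nonzero module $A_i/A_{i-1}$ has a one-dimensional submodule, which gives
$h_i\in A_i\setminus A_{i-1}$ and a character $\chi_i$ satisfying
\eqref{eq:weak}. Equivalently,
\begin{equation}\label{eq:diff}
h_i(FC)-h_i(FD)=\chi_i(F)\big(h_i(C)-h_i(D)\big)
\qquad\text{whenever }C\mathrel{\theta_{i-1}}D .
\end{equation}
So ``$C\mathrel{\theta_{i-1}}D$ and $h_i(C)=h_i(D)$'' is a congruence. It contains
$\theta_i$ and is properly contained in $\theta_{i-1}$, so it equals $\theta_i$.

Conversely, assume \eqref{eq:weak}. By \eqref{eq:lead} and
Proposition~\ref{prop:tree}(3), $h^aK-\lambda_ah^a$ is a combination of earlier
basis monomials. This proves (1) and gives the eigenvalues. The annihilator of
the $h^c$ with $c\prec a$ is stable under $K$. It has the basis
$\set{b(\tau_c)\colon c\succeq a}$, in which $K$ is triangular with diagonal
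entries $\lambda_c$. Hence $v_a$ equals $b(\tau_a)$ plus a combination of later
basis vectors. By the Cayley--Hamilton theorem on this subspace, a power of
$K-\lambda_a$ kills $v_a$. This proves (2), and also the ``if'' part of (3).

Suppose that all eigenvalues are partial sums. Then the characters $\chi_i$
chosen above take values in $\set{0,1}$. Choose $C\mathrel{\theta_{i-1}}D$ so that
$\delta=h_i(C)-h_i(D)$ has the largest possible modulus; then $\delta\neq0$. The
pairs $(FC,FD)$ together with $\theta_i$ generate an equivalence relation that is
a congruence, and by maximality of the chain it is $\theta_{i-1}$. By
\eqref{eq:diff}, any two values of $h_i$ on one class of $\theta_{i-1}$ therefore
differ by an integer multiple of $\delta$, and so by $0$ or $\pm\delta$. Thus
there is $g\in A_{i-1}$ such that $(h_i-g)/\delta$ takes only the values $0$ and
$1$. This function can replace $h_i$.
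\end{proof}

In Denham's theorem and in Theorem~\ref{th:main}, each eigenvector depends only
on the weights that occur in its eigenvalue. This property cannot be extended to
any other monoid.

\begin{proposition}\label{prop:converse}
Let a finite monoid $M$ act faithfully on $\Omega$. Then $M$ is a left-regular
band if and only if $K$ has an eigenbasis over $\CC(w_F\colon F\in M)$ in which
each eigenvalue is a partial sum and each vector involves only the weights in its
own eigenvalue.
\end{proposition}
\begin{proof}
For a left-regular band, the forms $\lambda_X$ are distinct, and the construction
of $\pi^X$ in Lemma~\ref{lem:pi} uses only the weights in $\lambda_X$. So
Theorem~\ref{th:main} provides such a basis.

Conversely, take such a basis. As in the previous proof, the eigenvalue of a basis
vector $v$ is $\sum_F\chi_v(F)w_F$ for a multiplicative
$\chi_v\colon M\to\set{0,1}$, and the eigenvalues of $F$, with multiplicity, are
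the numbers $\chi_v(F)$. If $\chi_v(F)=0$, differentiating the eigenvector
equation with respect to $w_F$ gives $Fv=0$. By a dimension count, these vectors
$v$ span the generalized kernel of $F$, which is thus $\ker F$. On its
generalized $1$-eigenspace, $F$ is unipotent and has only finitely many distinct
powers, so it is the identity there. Hence $FF=F$. Finally, $\chi_v(F)=0$ implies
$\chi_v(FG)=0$, so $FG$ kills $\ker F$. This is the image of $1-F$, and therefore
$FG=FGF$.
\end{proof}

\begin{remark}
Two points are left open. For signed or complex weights with $\lambda_X=\lambda_Y$
for some $X<Y$, Theorem~\ref{th:main} gives bases of the generalized eigenspaces
and bounds the Jordan blocks, but it does not determine their sizes. Also, the
complex $\cN$ depends on the chosen Heaviside system. Corollary~\ref{cor:walk}
shows that the number of faces with a given flat is independent of that choice.
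For oriented matroids $\cN$ is shellable \cite{Bj92}, and we do not know which
bands admit a maximal chain of congruences with this property.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AM17} M.~Aguiar and S.~Mahajan, \emph{Topics in hyperplane
arrangements}, Math. Surveys Monogr., vol.~226, Amer. Math. Soc., 2017.

\bibitem{ARS02} R.~P. Anstee, L.~R\'onyai, and A.~Sali, \emph{Shattering news},
Graphs Combin. \textbf{18} (2002), 59--73.

\bibitem{ASST15} A.~Ayyer, A.~Schilling, B.~Steinberg, and N.~M. Thi\'ery,
\emph{Markov chains, $\mathcal R$-trivial monoids and representation theory},
Internat. J. Algebra Comput. \textbf{25} (2015), 169--231.

\bibitem{BBBS11} C.~Berg, N.~Bergeron, S.~Bhargava, and F.~Saliola,
\emph{Primitive orthogonal idempotents for $R$-trivial monoids}, J. Algebra
\textbf{348} (2011), 446--461.

\bibitem{BHR99} P.~Bidigare, P.~Hanlon, and D.~Rockmore, \emph{A combinatorial
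description of the spectrum for the Tsetlin library and its generalization to
hyperplane arrangements}, Duke Math. J. \textbf{99} (1999), 135--174.

\bibitem{Bj92} A.~Bj\"orner, \emph{The homology and shellability of matroids and
geometric lattices}, Matroid applications, Cambridge Univ. Press, 1992,
pp.~226--283.

\bibitem{OM99} A.~Bj\"orner, M.~Las Vergnas, B.~Sturmfels, N.~White, and
G.~M. Ziegler, \emph{Oriented matroids}, second ed., Cambridge Univ. Press, 1999.

\bibitem{Br00} K.~S. Brown, \emph{Semigroups, rings, and Markov chains},
J. Theoret. Probab. \textbf{13} (2000), 871--938.

\bibitem{BD98} K.~S. Brown and P.~Diaconis, \emph{Random walks and hyperplane
arrangements}, Ann. Probab. \textbf{26} (1998), 1813--1854.

\bibitem{CM95} L.~Cerlienco and M.~Mureddu, \emph{From algebraic sets to monomial
linear bases by means of combinatorial algorithms}, Discrete Math. \textbf{139}
(1995), 73--87.

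\bibitem{CS25} P.~Commins and B.~Steinberg, \emph{Left regular bands with
symmetry}, arXiv:2512.07070.

\bibitem{De12} G.~Denham, \emph{Eigenvectors for a random walk on a hyperplane
arrangement}, Adv. in Appl. Math. \textbf{48} (2012), 312--324; arXiv:1010.0232.

\bibitem{FRR06} B.~Felszeghy, B.~R\'ath, and L.~R\'onyai, \emph{The lex game and
some applications}, J. Symbolic Comput. \textbf{41} (2006), 663--681.

\bibitem{MSS21} S.~Margolis, F.~Saliola, and B.~Steinberg, \emph{Cell complexes,
poset topology and the representation theory of algebras arising in algebraic
combinatorics and discrete geometry}, Mem. Amer. Math. Soc. \textbf{274} (2021),
no.~1345.

\bibitem{NRS19} E.~Nijholt, B.~Rink, and S.~Schwenker, \emph{A new algorithm for
computing idempotents of $R$-trivial monoids}, arXiv:1906.02844.

\bibitem{Pi13} J.~Pike, \emph{Eigenfunctions for random walks on hyperplane
arrangements}, Ph.D. thesis, University of Southern California, 2013.

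\bibitem{Sa12} F.~Saliola, \emph{Eigenvectors for a random walk on a left-regular
band}, Adv. in Appl. Math. \textbf{48} (2012), 306--311.

\bibitem{St06} B.~Steinberg, \emph{M\"obius functions and semigroup representation
theory}, J. Combin. Theory Ser. A \textbf{113} (2006), 866--881.

\bibitem{St08} B.~Steinberg, \emph{M\"obius functions and semigroup representation
theory II: Character formulas and multiplicities}, Adv. Math. \textbf{217} (2008),
1521--1557.

\bibitem{Sti73} P.~Stiffler, Jr., \emph{Extension of the fundamental theorem of
finite semigroups}, Adv. Math. \textbf{11} (1973), 159--209.

\bibitem{VG87} A.~N. Varchenko and I.~M. Gel'fand, \emph{Heaviside functions of a
configuration of hyperplanes}, Funct. Anal. Appl. \textbf{21} (1987), 255--270.
\end{thebibliography}

\end{document}
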